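\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
{\theoremstyle{remark}\newtheorem{remark}{Remark}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Om}{\Omega}
\newcommand{\m}{\boldsymbol{m}}
\newcommand{\n}{\boldsymbol{n}}
\newcommand{\h}{\boldsymbol{h}}
\newcommand{\g}{\boldsymbol{g}}
\newcommand{\e}{\boldsymbol{e}_3}
\newcommand{\mpe}{\boldsymbol{m}_\perp}
\newcommand{\mpa}{m_{\|}}
\newcommand{\A}{\mathcal{A}_N}
\newcommand{\En}{\mathcal{E}_\rho}
\newcommand{\Rem}{\mathcal{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
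\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Interaction and motion of magnetic skyrmions]{Interaction and motion of magnetic skyrmions in thin ferromagnetic films with a clamped edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the equations of motion of any finite number of magnetic skyrmions in a bounded ultrathin film from the Landau--Lifshitz--Gilbert equation. The film has perpendicular anisotropy and interfacial Dzyaloshinskii--Moriya interaction, and its magnetization is clamped at the edge, as in one of the thin film limits of Di Fratta, Muratov and Slastikov. In the limit of weak chiral interaction, we first show that every configuration of degree $N$ and nearly minimal energy splits into $N$ separate N\'eel skyrmions, and we compute their renormalized energy by $\Gamma$-convergence. It consists of a Bessel function repulsion between the skyrmions and an edge term given by a Green's function. We then prove that solutions starting from such configurations stay smooth and that the skyrmion centers obey Thiele's equation with this energy, in the presence of spin-transfer and spin-orbit torques. The skyrmions do not collapse, collide or reach the edge.

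\smallskip
\noindent{\sc Mathematics Subject Classification.} 82D40, 35Q60, 35B25, 49J45, 58E20.

\noindent{\sc Key words.} Micromagnetics, magnetic skyrmions, Landau--Lifshitz--Gilbert equation, Thiele's equation, $\Gamma$-convergence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and motivation}

Proposals to store and process information with magnetic skyrmions rest on the picture of a skyrmion as a particle. It should keep its identity while a current pushes it through a device, and it should stay away from the other skyrmions and from the edge \cite{sampaio}. In the physics literature this picture is expressed by \emph{Thiele's equation} \cite{thiele}, a balance of gyrotropic, viscous and applied forces that is obtained by inserting a rigidly moving profile into the Landau--Lifshitz--Gilbert (LLG) equation. Together with a pair force proportional to the Bessel function $K_1$ \cite{lrbs} and a phenomenological edge force, it is the standard model for assemblies of skyrmions (see the review \cite{rrm}). The form of the pair force is explained by treating a distant skyrmion as a dipole source in the linearized equation \cite{psz,foster}.

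In a sample of finite size the particle picture cannot be taken for granted, since a skyrmion may leave through the boundary. Di Fratta, Muratov and Slastikov \cite{dms} showed that in suitable thin film regimes the stray field clamps the magnetization at the edge. The topological degree is then well defined, and they pointed to this as a way of confining skyrmions. The degree alone, however, says little about what happens in a device. It does not tell whether a state of degree $N$ consists of $N$ skyrmions, which forces act on them, or how they move. Nor does it prevent a skyrmion from shrinking to a point, as the LLG equation is energy-critical in two dimensions.

Much is known about a single static skyrmion. Its existence in the plane goes back to Melcher \cite{melcher}, and its symmetry and uniqueness were recently established in \cite{dmss}. The \emph{conformal limit}, in which the Dzyaloshinskii--Moriya interaction (DMI) is weak and the skyrmion is a small harmonic bubble, was analyzed in \cite{dm,bms,gw}. For the clamped problem, Monteil, Muratov, Simon and Slastikov \cite{mmss} found the renormalized energy of one skyrmion in this limit, with the anisotropy sent to zero logarithmically. They asked whether several skyrmions admit a similar description, and noted that their main tool, the rigidity estimate for harmonic maps of degree one, fails in higher degree (see \cite{dsw,rupflin}). Muratov, Simon and Slastikov \cite{mss} constructed minimizers of higher degree on sufficiently large or slender domains, and left open whether the skyrmions in them separate or coalesce.

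For the dynamics, the closest result is due to D\"oring and Melcher \cite{dm}. They treat one skyrmion in the whole plane, with a special quartic potential and a uniform current, and the limit motion is a uniform translation. We are not aware of a rigorous result on the motion of skyrmions under their mutual forces or under the force of an edge. This contrasts with Ginzburg--Landau vortices, for which both the renormalized energy \cite{bbh} and the motion law \cite{lin,js,kmms} are classical.

In this paper we obtain such a theory for the clamped local energy of \cite{dms} in the conformal limit, with the anisotropy and the applied field fixed. We show that all low energy states of degree $N$ consist of $N$ separate skyrmions, and we identify their interaction energy (Theorem~\ref{t:gamma}). In this regime, that answers the questions of \cite{mmss,mss}. Our main result is that under the LLG equation with current-induced torques these skyrmions persist and move by Thiele's equation (Theorem~\ref{t:thiele}). The pair force is exactly the $K_1$ force of the particle model, and the edge force is explicit. Both theorems are new even for $N=1$.

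The difficulty is that the interaction is much smaller than the energy that holds each skyrmion together, which is in turn much smaller than its exchange energy. We do not use a rigidity estimate. Instead, we write the DMI energy as the total mass of a complex charge carried by the cores, and we bound the energy below by minus a capacity of the cores. Because capacity is strictly subadditive, the skyrmions must separate from each other and from the edge. The underlying identity is a completion of squares in the tradition of \cite{bp,melcher,brs}, but it involves an auxiliary function that is adapted to the configuration. For the dynamics we use the conservation law for the topological density \cite{pt} and Struwe's regularity argument \cite{struwe}. We follow the theory of vortices \cite{lin,js,kmms} in computing the force from the stress tensor at times of small dissipation.

\subsection{Outline}
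Section~\ref{s:model} introduces the model and describes the results informally. Section~\ref{s:results} contains the precise statements. In section~\ref{s:aux} we prove three auxiliary lemmas, and in section~\ref{s:low} we analyze configurations of low energy. The two theorems are proved in sections~\ref{s:gamma} and~\ref{s:motion}.

\section{The micromagnetic model}\label{s:model}

The film occupies a domain $\Om\subset\R^2$. Its magnetization $\m=(\mpe,\mpa):\Om\to\mathbb S^2$ has in-plane component $\mpe=(m_1,m_2)$ and out-of-plane component $\mpa$, and $\m=-\e$ on $\partial\Om$. The energy is
\begin{equation}\label{e:E}
E(\m):=\int_\Om\Big(|\nabla\m|^2+\alpha|\mpe|^2+2\beta(1+\mpa)+\lambda(\mpa\divv\mpe-\mpe\cdot\nabla\mpa)\Big)\dd x .
\end{equation}
The four terms are the exchange, anisotropy, Zeeman and DMI energies. Up to a constant and the substitution $\m\mapsto-\m$, this is the functional $F_0$ of \cite{dms}, obtained in Theorem~3 there. We fix $\alpha\in\R$ and $\beta\ge0$ such that
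\[
\mu^2:=\alpha+\beta>0 ,
\]
and let $\lambda\to0^+$. The skyrmion radius $\rho$ is a more convenient parameter than $\lambda$. We define it, for small $\lambda$, as the small root of
\begin{equation}\label{e:rho}
\lambda=2\mu^2\rho L,\qquad L:=|\ln\rho| .
\end{equation}

The effective field is
$\h:=-\frac12\,\delta E/\delta\m=\Delta\m-\alpha(\mpe,0)-\beta\e+\lambda(\nabla\mpa,-\divv\mpe)$,
and the LLG equation reads
\begin{equation}\label{e:LLG}
\partial_t\m+\rho^2(v\cdot\nabla)\m=-\m\times\h+\m\times\big(\sigma\partial_t\m+\xi\rho^2(v\cdot\nabla)\m\big)-\rho\,\m\times\big(\m\times(b\times\e)\big).
\end{equation}
Here $\sigma>0$ is the Gilbert damping. The in-plane vector $v=v(x,\rho^2t)$ and the constant $\xi\in\R$ describe the spin-transfer torque \cite{zl}. The in-plane vector $b=b(\rho^2t)$ describes the damping-like spin-orbit torque \cite{sampaio}. The powers of $\rho$ are those for which the driving forces compete with the interaction forces. With $\Pi_{\m}$ the projection onto the tangent plane at $\m$, equation \eqref{e:LLG} is equivalent to
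\begin{gather}
\sigma\partial_t\m+\m\times\partial_t\m=\Pi_{\m}\h+\g_{\rm tr}+\g_{\rm so},\label{e:G}\\
\g_{\rm tr}:=-\rho^2(\xi+\m\times)(v\cdot\nabla)\m,\qquad \g_{\rm so}:=\rho\big(\mpa b-(\m\cdot b)\e\big).\notag
\end{gather}

We will see that a low energy state of degree $N$ consists of $N$ copies of the N\'eel profile
\[
\Phi(y):=\Big(\frac{-2y}{1+|y|^2},\frac{1-|y|^2}{1+|y|^2}\Big),
\]
of radius $\rho$, centered at distinct points $a_1,\dots,a_N$. Their optimal energy is
\[
8\pi N-8\pi N\mu^2\rho^2L+8\pi\rho^2\big(W(a)+Nc_0\big)+o(\rho^2)
\]
for an explicit function $W$ and constant $c_0$. The centers move in the slow time $\tau=\rho^2t$.

\section{Mathematical setup and statement of the main results}\label{s:results}

\subsection{Admissible configurations}
Throughout, $\Om$ is a bounded domain with $C^\infty$ boundary, not necessarily simply connected, and $N\ge1$ is fixed. With $\omega:=\m\cdot(\partial_1\m\times\partial_2\m)$, we set
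\[
\A:=\Big\{\m\in H^1(\Om;\mathbb S^2):\ \m=-\e\text{ on }\partial\Om,\ \int_\Om\omega\dd x=4\pi N\Big\},
\]
and we extend the elements of $\A$ by $-\e$ to $\R^2$. The rescaled energy is
\[
\En(\m):=\frac{E(\m)-8\pi N}{8\pi\rho^2}+N\mu^2L .
\]
For $a=(a_1,\dots,a_N)\in\Om^N$ let
\[
\delta(a):=\min\Big\{1,\ \min_{j\ne k}|a_j-a_k|,\ \min_j\dist(a_j,\partial\Om)\Big\},\qquad \Om^N_*:=\{a\in\Om^N:\delta(a)>0\},
\]
\[
D_\rho(\m,a):=\Big\|\nabla\m-\sum_j\nabla\Big[\Phi\Big(\frac{\cdot-a_j}{\rho}\Big)\Big]\Big\|_{L^2(\R^2)} .
\]
For $\m^\rho\in\A$ and $a\in\Om_*^N$ we write $\m^\rho\to a$ if $D_\rho(\m^\rho,a^\rho)\to0$ for some $a^\rho\to a$. Here and below, limits are taken along sequences $\rho\to0$. Since $\int|\nabla\Phi|^2=8\pi$ and $|\nabla\m|^2\ge2\omega$, this convergence implies
\begin{equation}\label{e:meas}
\omega^\rho\wto4\pi\sum_j\delta_{a_j},\qquad \partial_i\m^\rho\cdot\partial_k\m^\rho\wto4\pi\delta_{ik}\sum_j\delta_{a_j}
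\end{equation}
as measures. In particular, the limit is unique up to the order of the points.

\subsection{The renormalized energy}
Let $K(x):=K_0(\mu|x|)$, where $K_0$ is the modified Bessel function of the second kind. Then $(-\Delta+\mu^2)K=2\pi\delta_0$, $|\nabla K|\le1/|x|$, and $K(x)+\ln|x|$ is a $C^1$ function whose value at the origin is $k_0:=\ln(2/\mu)-\gamma_{\rm E}$, with $\gamma_{\rm E}$ being Euler's constant. For $y\in\Om$, let $R(\cdot,y)$ solve $(-\Delta+\mu^2)R=0$ in $\Om$ with boundary values $K(\cdot-y)$. Thus $K(x-y)-R(x,y)$ is $2\pi$ times the Dirichlet Green's function, and $R$ is symmetric and smooth on $\overline\Om\times\Om$. For $a\in\Om_*^N$ we define
\begin{equation}\label{e:W}
W(a):=\mu^2\sum_{j\ne k}K(a_j-a_k)+\sum_{j,k}(\nabla_x\cdot\nabla_yR)(a_j,a_k),\qquad c_0:=\mu^2\big(k_0-\tfrac12\big)+\tfrac12\beta .
\end{equation}
The corresponding far field is
\begin{equation}\label{e:wa}
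w_a:=2\sum_j\nabla K(\cdot-a_j)+\hat w_a,\qquad \hat w_a:=2\sum_j\nabla_yR(\cdot,a_j).
\end{equation}
It vanishes on $\partial\Om$ and satisfies $(-\Delta+\mu^2)w_a=4\pi\sum_j\nabla\delta_{a_j}$. Finally, let $\psi\in H^1_0(\Om)$ solve $-\Delta\psi+\mu^2\psi=1$, and set
\[
W_b(a):=W(a)-\sum_jb\cdot\nabla\psi(a_j).
\]

\subsection{Main results}
The first theorem describes the static problem.

\begin{theorem}[Renormalized energy]\label{t:gamma}
The following statements hold as $\rho\to0$.
\begin{enumerate}[i.]
\item \emph{(Compactness)} If $\m^\rho\in\A$ and $\limsup\En(\m^\rho)<\infty$, then along a subsequence $\m^\rho\to a$ for some $a\in\Om_*^N$.
\item \emph{($\Gamma$-liminf inequality)} If $\m^\rho\to a\in\Om^N_*$, then $\liminf\En(\m^\rho)\ge W(a)+Nc_0$.
\item \emph{($\Gamma$-limsup inequality)} For every $a\in\Om_*^N$ there are $\m^\rho\in\A\cap H^2(\Om;\R^3)$ with $\m^\rho\to a$ and $\En(\m^\rho)\to W(a)+Nc_0$.
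\item \emph{(Minimizers)} We have $W(a)\to+\infty$ as $\delta(a)\to0$. For all small $\rho$ the energy $E$ attains its minimum on $\A$. Along a subsequence, the minimizers converge to a minimizer of $W$.
\end{enumerate}
\end{theorem}

For the second theorem we fix $\sigma>0$, $\xi\in\R$, $v\in C^\infty(\overline\Om\times[0,\infty);\R^2)$ and $b\in C^\infty([0,\infty);\R^2)$. We write $J$ for the counterclockwise rotation of $\R^2$ by $\pi/2$. Solutions of \eqref{e:LLG} satisfy $\m=-\e$ on $\partial\Om$ and are understood in the class specified in Lemma~\ref{l:cont}.

\begin{theorem}[Thiele's equation]\label{t:thiele}
For all $M,T>0$ there are $\bar\rho,M'>0$ with the following properties. Let $\rho<\bar\rho$, and let $\m_0^\rho\in\A\cap H^2(\Om;\R^3)$ satisfy $\En(\m_0^\rho)\le M$.
\begin{enumerate}[i.]
\item \emph{(No collapse)} Equation \eqref{e:LLG} has a unique solution $\m^\rho$ on $[0,T/\rho^2]$ with initial value $\m_0^\rho$. It is smooth for $t>0$, and $\m^\rho(t)\in\A$, $\En(\m^\rho(t))\le M'$. If $v=0$ and $b=0$, this holds with $T=\infty$ and $M'=M$.
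\item \emph{(Motion law)} Suppose that $\m^\rho_0\to a^0\in\Om^N_*$. Then the solution of
\begin{equation}\label{e:thiele}
(\sigma+J)\frac{\mathrm d a_j}{\mathrm d\tau}=-\nabla_{a_j}W_{b(\tau)}(a)+(\xi+J)v(a_j,\tau)+b(\tau),\qquad j=1,\dots,N,
\end{equation}
with $a(0)=a^0$ exists in $\Om_*^N$ for $0\le\tau\le T$, and there are $a^\rho(\tau)\in\Om^N$ such that
\[
\sup_{0\le\tau\le T}\Big(|a^\rho(\tau)-a(\tau)|+D_\rho\big(\m^\rho(\tau/\rho^2),a^\rho(\tau)\big)\Big)\to0\qquad\text{as }\rho\to0 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The energy bound is the only real hypothesis, since by Theorem~\ref{t:gamma} it implies $\m_0^\rho\to a^0$ along a subsequence. The data need not be well prepared: their energy may exceed that of the optimal configuration with the same centers by an amount comparable to the whole interaction energy. The time $T$ and the amplitudes of $v$ and $b$ are arbitrary.
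\end{remark}

\begin{remark}
The first sum in \eqref{e:W} gives the repulsive pair force $2\mu^3K_1(\mu|a_j-a_k|)$. For a half-plane, a reflection shows that the formula for the edge potential $(\nabla_x\cdot\nabla_yR)(y,y)$ reduces to $\mu^2K_2(2\mu s)$, where $s$ is the distance from $y$ to the edge. This behaves like $1/(2s^2)$ for small $s$. The correction $W_b-W$ appears because the spin-orbit torque tilts the background magnetization, but cannot tilt it at the clamped edge.
\end{remark}

\begin{remark}
We do not treat the undamped case $\sigma=0$, DMI strengths that are not small, or the other three regimes of \cite{dms}.
\end{remark}

\section{Auxiliary lemmas}\label{s:aux}

Unless stated otherwise, constants depend only on $\Om,N,\alpha,\beta$, and $\|\cdot\|$ is the norm of $L^2(\Om)$. We identify $\R^2$ with $\C$ and write $\partial=\frac12(\partial_1-i\partial_2)$, so that $\nabla\varphi=2\overline{\partial\varphi}$ for real $\varphi$. To a map $\m$ we associate
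\begin{gather*}
\n:=\m+\e,\qquad w:=m_1+im_2,\qquad p:=1+\mpa,\qquad X:=|\m\times\partial_1\m-\partial_2\m|^2,\\
Q_{kl}:=p\,\partial_km_l-m_l\,\partial_kp\quad(k,l=1,2),\qquad q:=\tfrac12(w\,\partial p-p\,\partial w),\qquad f:=\partial w+q .
\end{gather*}
The constraint $|\m|=1$ gives $|\n|^2=2p=|w|^2+p^2$, $|\nabla p|\le|w||\nabla\m|$ and $X=|\nabla\m|^2-2\omega$. Moreover,
\begin{equation}\label{e:q}
4q=-(Q_{11}+Q_{22})-i(Q_{12}-Q_{21}),\qquad |q|\le|Q|\le3p|\nabla\m| .
\end{equation}
In the stereographic coordinate $u:=w/(2-p)$ we have
\begin{equation}\label{e:u}
f=\frac{2\,\partial u}{(1+|u|^2)^2},\qquad X=\frac{16|\partial u|^2}{(1+|u|^2)^2},\qquad\text{and hence}\qquad 4|f|^2\le X .
\end{equation}
The last inequality also holds where $\m=\e$, since $f=0$ there. If $u=-c/\bar y$ with $c\in\C\setminus\{0\}$, then $q=2c|c|^2(|y|^2+|c|^2)^{-2}$ and $\int q=2\pi c$. The profile $\Phi$ is the case $c=1$. For it, $p=2/(1+|y|^2)$ and $Q_{kl}=-\delta_{kl}p^2$.

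We use two classical facts \cite{bc83,bc85}. If $\m\in H^1_{\rm loc}(\R^2;\mathbb S^2)$ has finite Dirichlet energy, then its degree $\frac1{4\pi}\int\omega$ is an integer. If in addition $X=0$ and the degree is one, then $u$ is a M\"obius function of $\bar x$.

We begin with the identity behind all our energy estimates.

\begin{lemma}\label{l:id}
For every $\m\in\A$ and every Lipschitz function $\varphi:\Om\to\C$,
\begin{equation}\label{e:id}
E(\m)-8\pi N=\Rem+\beta\|p\|^2+8\mu^2\rho\re\int_\Om q\,(\varphi-L)\dd x-4\mu^2\rho^2\,\mathcal C(\varphi),
\end{equation}
where $\mathcal C(\varphi):=\int_\Om\big(4|\partial\varphi|^2+\mu^2|\varphi|^2\big)\dd x$ and
\[
\Rem:=\int_\Om\Big(\big(X-4|f|^2\big)+4|f-\mu^2\rho\bar\varphi|^2+\mu^2\big|w-4\rho\overline{\partial\varphi}\big|^2\Big)\dd x
\]
is a sum of three nonnegative terms.
\end{lemma}

\begin{proof}
The DMI density equals $Q_{11}+Q_{22}-\divv\mpe$, and $\alpha|w|^2+2\beta p=\mu^2|w|^2+\beta p^2$. By \eqref{e:rho} and \eqref{e:q},
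\[
E(\m)-8\pi N=\int_\Om\big(X+\mu^2|w|^2+\beta p^2-8\mu^2\rho L\re q\big)\dd x .
\]
As $w=0$ on $\partial\Om$, we have $\int q\varphi=\int(f\varphi+w\,\partial\varphi)$. Expanding the squares therefore gives
\[
\Rem=\int_\Om\big(X+\mu^2|w|^2-8\mu^2\rho\re(q\varphi)\big)\dd x+4\mu^2\rho^2\mathcal C(\varphi),
\]
and \eqref{e:id} follows by subtraction.
\end{proof}

The next lemma locates the cores of a nearly conformal map. Given points $a_1,\dots,a_N$, we write $d(x):=\min_j|x-a_j|$.

\begin{lemma}\label{l:grid}
There are $\eps_1,C>0$, depending only on $N$, with the following property. If $\m\in\A$, $\int X\le\eps_1$ and $\ell\ge\|p\|$, then there are points $a_1,\dots,a_N\in\Om$, not necessarily distinct, such that
\begin{equation}\label{e:grid}
\int_{\{d>r\}}|\nabla\m|^2\dd x\le\int_\Om X\dd x+C\Big(\frac\ell r\Big)^{1/3}\qquad\text{for all }r>0 .
\end{equation}
\end{lemma}

\begin{proof}
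We take $\eps_1\le\frac12$, so that $\|\nabla\m\|^2\le8\pi N+1$. Let $r\ge B\ell$, with $B\ge1$ to be fixed, and put $\kappa:=(\ell/r)^{1/3}$. Since $\int|\n|^4\le4\ell^2$, Fubini's theorem provides a square grid $\Sigma$ of mesh $r$, on whose lines $\m$ is locally of class $H^1$, with
\[
r\int_\Sigma\big(|\nabla\m|^2+\ell^{-2}|\n|^4\big)\dd\mathcal H^1\le C .
\]
On every edge $I$ of the grid, H\"older's inequality gives $\int_I|\nabla\m|\le C$ and
\[
\sup_I|\n|^3\le\frac1r\int_I|\n|^3+3\int_I|\n|^2|\nabla\m|\le C\kappa^3 .
\]
So for $B$ large, $\m$ is close to $-\e$ on $\Sigma$.

The form $\vartheta:=(m_2\,\mathrm dm_1-m_1\,\mathrm dm_2)/(1-\mpa)$ is a primitive of the area form on $\mathbb S^2\setminus\{\e\}$. For a square $P$ of the grid, extend $\m|_P$ to $\R^2$ by an $H^1_{\rm loc}$ map that stays close to $-\e$ outside $P$ and equals $-\e$ near infinity. If $k_P\in\mathbb Z$ is the degree of the extension, Stokes' formula gives
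\[
\int_P\omega\dd x=4\pi k_P+\oint_{\partial P}\vartheta,\qquad\text{where}\quad\Big|\oint_{\partial P}\vartheta\Big|\le C\kappa .
\]
Since $\omega\ge-X/2$, we have $k_P\ge0$ for $B$ large. Summing over all squares gives $\sum_Pk_P=N$. Hence at most $N$ squares have $k_P\ge1$, and we call these squares \emph{bad}. Each of them carries Dirichlet energy at least $8\pi-C\kappa\ge1$, and so it meets $\Om$. On the union $U_r$ of the other squares,
\[
\int_{U_r}|\nabla\m|^2\le\int X+2\int_{U_r}\omega=\int X-2\sum_{P\text{ bad}}\oint_{\partial P}\vartheta\le\int X+C\kappa .
\]
We fix $B$ so large that the right-hand side is less than $1$.

Choose a point of $\Om$ in each bad square of mesh $r_0:=B\ell$, and repeat points if necessary to obtain $N$ of them. A bad square of mesh $r\ge r_0$ carries too much energy to be contained in $U_{r_0}$. It therefore meets a bad square of mesh $r_0$ and lies in $\{d\le3r\}$. Thus $\{d>3r\}\subset U_r$, which proves \eqref{e:grid} for radii at least $3r_0$. For smaller radii \eqref{e:grid} is trivial.
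\end{proof}

The last lemma says that only a concentration of energy can end the life of a solution. The argument is that of Struwe \cite{struwe}.

\begin{lemma}\label{l:cont}
Fix $\rho$ and $\m_0\in\A\cap H^2(\Om;\R^3)$. Equation \eqref{e:LLG} has a unique maximal solution
\[
\m\in W^{1,3}_{\rm loc}([0,t_*);L^3)\cap L^3_{\rm loc}([0,t_*);W^{2,3})
\]
with $\m(0)=\m_0$. It belongs to $C([0,t_*);\A)$ and is smooth in $\overline\Om\times(0,t_*)$. There is $\eps_0=\eps_0(\Om)>0$ such that, if $t_*<\infty$, there is no $r>0$ for which
\begin{equation}\label{e:nocon}
\int_0^{t_*}\|\partial_t\m\|^2\dd t<\infty\qquad\text{and}\qquad\sup_{t<t_*,\,x\in\R^2}\int_{B_r(x)}|\nabla\m|^2\le\eps_0 .
\end{equation}
\end{lemma}

\begin{proof}
For $|\m|=1$, equation \eqref{e:G} can be written as
\begin{equation}\label{e:LL}
(1+\sigma^2)\partial_t\m=\sigma\Delta\m-\m\times\Delta\m+\sigma|\nabla\m|^2\m+(\sigma-\m\times)\big(\boldsymbol B-(\boldsymbol B\cdot\m)\m\big),
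\end{equation}
where $\boldsymbol B=\boldsymbol B(x,t,\m,\nabla\m)$ is smooth and affine in $\nabla\m$. This is a strongly parabolic quasilinear system for $\n$ with zero Dirichlet data. Its principal part has maximal $L^3$ regularity. The trace space $Z:=W^{4/3,3}\cap W_0^{1,3}$ embeds into $W^{1,6}$, so the lower order terms are locally Lipschitz from $Z$ to $L^3$. By the standard theory \cite[Chapters 5 and 6]{ps}, there is a unique maximal solution, it is continuous in $Z$, and its orbit is not relatively compact in $Z$ if $t_*<\infty$. It is smooth for $t>0$ by parabolic regularity. The function $|\m|^2-1$ solves a linear parabolic equation with zero data, so it vanishes. The degree is constant by continuity. Since $H^2\cap H^1_0$ embeds compactly into $Z$, it remains to show that \eqref{e:nocon} with $t_*<\infty$ implies a bound in $H^2$ near $t_*$.

We may decrease $r$. Below, $C$ depends only on $\Om$, while $C'$ may depend on everything except $t$. Ladyzhenskaya's inequality on a covering by discs of radius $r$ gives $\|\nabla\m\|_{L^4}^4\le C\eps_0\|\nabla^2\m\|^2+C'$. From \eqref{e:G} and elliptic regularity, $\|\nabla^2\m\|^2\le C\|\nabla\m\|_{L^4}^4+C'(1+\|\partial_t\m\|^2)$. For $\eps_0$ small we conclude that
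\begin{equation}\label{e:H2}
\|\nabla^2\m\|^2+\|\nabla\m\|_{L^4}^4\le C'(1+\|\partial_t\m\|^2).
\end{equation}
Now differentiate \eqref{e:LL} in time and test with $\dot\m:=\partial_t\m$, which is orthogonal to $\m$ and vanishes on $\partial\Om$. We have $-\int(\m\times\Delta\dot\m)\cdot\dot\m=\sum_i\int(\partial_i\m\times\partial_i\dot\m)\cdot\dot\m$, and so
\[
\frac{\mathrm d}{\mathrm dt}\|\dot\m\|^2+\frac{\sigma}{1+\sigma^2}\|\nabla\dot\m\|^2\le C'\big(1+\|\nabla\m\|_{L^4}^2\big)\|\dot\m\|_{L^4}^2+C' .
\]
As $\|\dot\m\|_{L^4}^2\le C\|\dot\m\|\|\nabla\dot\m\|$, this yields $\frac{\mathrm d}{\mathrm dt}\|\dot\m\|^2\le C'(1+\|\nabla\m\|_{L^4}^4)(1+\|\dot\m\|^2)$. The coefficient is integrable by \eqref{e:nocon} and \eqref{e:H2}. By Gronwall's lemma $\|\dot\m\|$ is bounded on $[t_*/2,t_*)$, and \eqref{e:H2} concludes the proof.
\end{proof}

\section{Analysis of low energy configurations}\label{s:low}

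This section contains three propositions. The first shows that a bound on $\En$ separates the cores and controls their size.

\begin{proposition}\label{p:apriori}
There are $C_0,C>0$ with the following property. For every $M$ there is $\bar\rho>0$ such that, if $\rho<\bar\rho$, $\m\in\A$ and $\En(\m)\le M$, then $\Lambda:=\En(\m)+C_0\ge1$ and there is $a\in\Om^N$ with
\begin{gather}
\delta(a)\ge e^{-C\Lambda},\label{e:sep}\\
\int_\Om X\dd x+\|p\|^2+\|w-2\rho\nabla\varphi\|^2\le C\Lambda\rho^2,\qquad\text{where }\varphi:=K_0(\mu\max\{d,\rho\}),\label{e:bounds}\\
\int_{\{d>r\}}p|\nabla\m|\dd x\le C\Lambda\rho\Big(\lambda+\Big(\frac\rho r\Big)^{1/6}\Big)\qquad\text{for all }r>0 .\label{e:decay}
\end{gather}
\end{proposition}

\begin{proof}
\textsc{Step 1. The cores.} For small $\rho$ we have $E(\m)\le8\pi N$. The DMI energy equals $-2\lambda\int\mpe\cdot\nabla\mpa$, so Young's inequality gives $E(\m)\ge(1-2\lambda^2/\mu^2)\|\nabla\m\|^2$. Hence $\int X=\|\nabla\m\|^2-8\pi N\le C\lambda^2$. We apply Lemma~\ref{l:grid} with $\ell:=\max\{\rho,\|p\|\}$. This defines $a$, and by the Cauchy--Schwarz inequality
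\begin{equation}\label{e:decay0}
\int_{\{d>r\}}p|\nabla\m|\dd x\le C\ell\min\big\{1,\lambda+(\ell/r)^{1/6}\big\}.
\end{equation}
We use Lemma~\ref{l:id} with the real function $\varphi$ from \eqref{e:bounds}. It satisfies $|\nabla\varphi|\le1/d$ and $|\varphi-L|\le C+\ln_+(d/\rho)$. By \eqref{e:q}, \eqref{e:decay0} and $\lambda L\le1$,
\begin{equation}\label{e:err}
\Big|\int_\Om q(\varphi-L)\dd x\Big|\le C\ell+\int_\rho^{\operatorname{diam}\Om}\int_{\{d>r\}}|q|\dd x\,\frac{\mathrm dr}r\le C\ell\Big(1+\ln\frac\ell\rho\Big).
\end{equation}

\textsc{Step 2. The capacity.} Let $\varphi_*(x):=K_0(\mu\max\{|x|,\rho\})$. An integration by parts gives
\[
\int_{\R^2}\big(|\nabla\varphi_*|^2+\mu^2\varphi_*^2\big)\dd x\le2\pi L+C .
\]
Let $V_j$ be the set of $x\in\Om$ for which $j$ is the smallest index with $|x-a_j|=d(x)$. Then $\mathcal C(\varphi)$ is the sum over $j$ of the integrals of the above density, centered at $a_j$, over $V_j$.

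Write $\delta=\delta(a)$. If $\delta=|a_j-a_k|$ with $j>k$, then $V_j$ misses at least a third of every circle about $a_j$ of radius $r\ge\delta$. If $\delta=\dist(a_j,\partial\Om)$, then by the exterior ball condition $V_j$ misses a fixed fraction of every such circle with $2\delta\le r\le r_0(\Om)$. Since $|\nabla\varphi_*|\ge c/|x|$ for $\rho<|x|<r_0$, we obtain
\begin{equation}\label{e:cap}
\mathcal C(\varphi)\le2\pi NL+C-c\ln\frac1{\max\{\delta,\rho\}} .
\end{equation}
This also holds if $\delta=1$.

\textsc{Step 3. The size of the cores.} Where $|w|\le4\rho/d$ we have $|w|^4\le\min\{1,4\rho/d\}^4$. Elsewhere, $|w|^4\le|w|^2\le4|w-2\rho\nabla\varphi|^2$. Hence $\int|w|^4\le C(\rho^2+\Rem)$.

The function $\Psi:=\int_{-1}^{\mpa}(1-s^2)\dd s$ vanishes on $\partial\Om$, and $|\nabla\Psi|\le|w|^2|\nabla\m|$. Also $p\le|w|^2$ where $\mpa\le0$, and $p\le3\Psi$ where $\mpa\ge0$. The embedding of $W_0^{1,1}$ into $L^2$ thus gives $\|p\|\le C(1+\|\nabla\m\|)\|w\|_{L^4}^2$, and therefore
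\begin{equation}\label{e:ell}
\ell^2\le C(\rho^2+\Rem).
\end{equation}

\textsc{Step 4. Conclusion.} Inserting \eqref{e:err} and \eqref{e:cap} into \eqref{e:id}, we find
\[
8\pi\rho^2\En(\m)\ge\Rem+c\rho^2\ln\frac1{\max\{\delta,\rho\}}-C\rho^2-C\rho^{1/2}\ell^{3/2}.
\]
By \eqref{e:ell} and Young's inequality, $C\rho^{1/2}\ell^{3/2}\le\frac12\Rem+C\rho^2$. So for a suitable $C_0$ we have $\Lambda\ge1$ and
\[
\Rem+\ell^2+\rho^2\ln\frac1{\max\{\delta,\rho\}}\le C\Lambda\rho^2 .
\]
This gives \eqref{e:sep} as soon as $\rho<e^{-C(M+C_0)}$. It gives \eqref{e:bounds} because $\int X\le2\Rem+8\mu^4\rho^2\|\varphi\|^2$ and $\|\varphi\|\le C$. Finally, \eqref{e:decay} follows from \eqref{e:decay0}.
\end{proof}

The second proposition identifies the cores and the singularities of the far field.

\begin{proposition}\label{p:compact}
Let $\m^\rho\in\A$ with $\limsup\En(\m^\rho)<\infty$. Along a subsequence, there are $a^\rho\to a\in\Om_*^N$ and $w_*\in L^{3/2}(\Om;\C)$ such that:
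\begin{enumerate}[i.]
\item $D_\rho(\m^\rho,a^\rho)\to0$, and $\m^\rho(a_j^\rho+\rho\,\cdot)\to\Phi$ in $H^1_{\rm loc}(\R^2)$ for each $j$.
\item $w^\rho/\rho\wto w_*$ in $L^{3/2}(\Om)$, and $w_*-w_a\in H_0^1(\Om)$.
\item Let $d$ be the distance to the points $a_j^\rho$. If $|g^\rho|\le C(1+\ln_+(d/\rho))$ in $\Om$ and $g^\rho(a_j^\rho+\rho\,\cdot)\to g_j$ locally uniformly, then
\begin{equation}\label{e:avg}
\frac1\rho\int_\Om g^\rho Q_{kl}^\rho\dd x\to-\delta_{kl}\sum_j\int_{\R^2}\frac{4g_j(y)}{(1+|y|^2)^2}\dd y .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
In this proof the constants also depend on the energy bound. Let $a^\rho$ be given by Proposition~\ref{p:apriori}. By \eqref{e:sep} we may assume that $a^\rho\to a\in\Om_*^N$. We pass to further subsequences without comment.

\textsc{Step 1. The far field.} The functions $\nabla\varphi$ in \eqref{e:bounds} converge in $L^{3/2}(\Om)$ to a limit that differs from $\sum_j\nabla K(\cdot-a_j)$ by a bounded function. Hence $w^\rho/\rho\wto w_*$ in $L^{3/2}(\R^2)$, where $w_*=0$ outside $\Om$ and
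\[
\zeta:=w_*-2\sum_j\nabla K(\cdot-a_j)\in L^2(\R^2).
\]
By \eqref{e:u} and \eqref{e:bounds}, $f^\rho/\rho$ converges weakly in $L^2(\R^2)$. By \eqref{e:q}, \eqref{e:bounds} and \eqref{e:decay}, $q^\rho/\rho$ is bounded in $L^1$ and converges as a measure to $\sum_jc_j\delta_{a_j}$, with $c_j\in\C$. We pass to the limit in $\partial w^\rho=f^\rho-q^\rho$ and use $\partial(2\nabla K)=\Delta K=\mu^2K-2\pi\delta_0$. The result is
\[
\partial\zeta-\sum_j(2\pi-c_j)\delta_{a_j}\in L^2(\R^2).
\]
Now $\partial\zeta\in H^{-1}(\R^2)$, whereas a Dirac mass does not belong to $H^{-1}_{\rm loc}$. Therefore $c_j=2\pi$ for all $j$. Then $\partial\zeta\in L^2$, and $\zeta\in H^1(\R^2)$ by the Fourier transform. Since $w_*$ vanishes outside $\Om$, this proves (ii).

\textsc{Step 2. The cores.} Let $\m_j$ be the weak limit of $\m^\rho(a_j^\rho+\rho\,\cdot)$ in $H^1_{\rm loc}(\R^2)$. The quantities $\m\times\partial_1\m-\partial_2\m$ and $Q$ are linear in the gradient with coefficients continuous in $\m$, so they converge weakly in $L^2_{\rm loc}$. By \eqref{e:bounds}, the map $\m_j$ has $X=0$ and $p\in L^2(\R^2)$. By \eqref{e:decay} and $c_j=2\pi$, it has $\int_{\R^2}q=2\pi$.

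Thus $\m_j$ is not constant, and its Dirichlet energy is $8\pi$ times a positive integer. The sum of these $N$ energies is at most $\lim\|\nabla\m^\rho\|^2=8\pi N$, so every $\m_j$ has degree one. As $p\in L^2$, its value at infinity is $-\e$, and its stereographic coordinate is $-c/\overline{(y-y_j)}$ for some $c$ and $y_j$. From $\int q=2\pi$ we get $c=1$. We replace $a_j^\rho$ by $a_j^\rho+\rho y_j$, which changes only the constant in \eqref{e:decay}. Then $\m_j=\Phi$, and expanding the square gives
\[
D_\rho(\m^\rho,a^\rho)^2\to8\pi N-16\pi N+8\pi N=0 .
\]
This proves (i).

\textsc{Step 3. Proof of (iii).} For fixed $B\ge1$, the contribution of $\{d\le B\rho\}$ to \eqref{e:avg} converges by (i). As in \eqref{e:err}, estimate \eqref{e:decay} bounds the contribution of $\{d>B\rho\}$ by $C(1+\ln B)(\lambda+B^{-1/6})+C\lambda L$. We let $\rho\to0$ and then $B\to\infty$.
\end{proof}

The third proposition computes the force on the skyrmions in a configuration that is almost in equilibrium.

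\begin{proposition}\label{p:force}
Let $\m^\rho\in\A\cap H^2$ satisfy $\limsup\En(\m^\rho)<\infty$ and $\m^\rho\to a\in\Om^N_*$. Let $b\in\R^2$ be fixed, and suppose that $\|\Pi_{\m^\rho}\h+\g_{\rm so}\|=o(\rho)$. Then for every $Y\in C_c^\infty(\Om;\R^2)$ that is constant near each $a_j$,
\begin{equation}\label{e:force}
\frac1{\rho^2}\int_\Om(\h+\g_{\rm so})\cdot(Y\cdot\nabla)\m^\rho\dd x\to4\pi\sum_jY(a_j)\cdot\big(\nabla_{a_j}W_b(a)-b\big).
\end{equation}
\end{proposition}

\begin{proof}
It suffices to argue along the subsequence from Proposition~\ref{p:compact}. We drop the index $\rho$, and the constants may depend on the energy bound, $b$ and the test functions.

\textsc{Step 1. Strong convergence of the far field.} Let $\chi\in C_c^\infty(\Om\setminus\{a_1,\dots,a_N\})$. On $\supp\chi$, the $L^2$ norm of $\n$ is $O(\rho)$ by \eqref{e:bounds}, and that of $\nabla\m$ is $o(1)$ by \eqref{e:meas}. The hypothesis gives
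\[
|\Delta\m|\le|\nabla\m|^2+C(\lambda|\nabla\m|+|\n|+\rho)+|\Pi_{\m}\h+\g_{\rm so}| .
\]
Set $A_1:=\|\chi\nabla\m\|$ and $A_2:=\|\chi^2\nabla^2\m\|$. By the embedding of $W_0^{1,1}$ into $L^2$,
\[
\big\|\chi^2|\nabla\m|^2\big\|\le C\big\|\nabla(\chi^2|\nabla\m|^2)\big\|_{L^1}\le o(1)(A_1+A_2).
\]
The $H^2$ estimate for $\chi^2\n$ then gives $A_2\le C(A_1+\rho)$. An integration by parts gives $A_1^2\le C\rho(A_1+A_2)$. Hence $A_1+A_2\le C\rho$.

Since $p=|\n|^2/2$, it follows that $\n/\rho\to(w_*,0)$ strongly in $H^1_{\rm loc}$ and locally uniformly in $\Om\setminus\{a_1,\dots,a_N\}$. In that set, the in-plane part of $\rho^{-1}(\Pi_{\m}\h+\g_{\rm so})$ converges in distributions to $\Delta w_*-\mu^2w_*-b$, which therefore vanishes. The function $w_*-w_a+b\psi$ belongs to $H_0^1(\Om)$ and solves the homogeneous equation off a finite set. Points have zero capacity, so
\begin{equation}\label{e:wstar}
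w_*=w_a-b\psi .
\end{equation}

\textsc{Step 2. The stress tensor.} We sum over repeated indices $i,k,l$. Up to a divergence, the energy density is $e:=|\nabla\m|^2+\mu^2|w|^2+\beta p^2+\lambda Q_{ll}$. The inner variation of $E$ along $Y$ gives
\[
-2\int_\Om\h\cdot(Y\cdot\nabla)\m\dd x=\int_\Om\big(2\partial_i\m\cdot\partial_k\m+\lambda Q_{ki}-e\,\delta_{ik}\big)\partial_iY_k\dd x .
\]
On $\supp\nabla Y$, the integrals of $|Q|$ and $p^2$ are $O(\rho^3)$ by Step 1. Next, writing $\mpa=p-1$ and integrating by parts,
\[
\int_\Om\g_{\rm so}\cdot(Y\cdot\nabla)\m\dd x=\rho\int_\Om b\cdot\mpe\divv Y\dd x+\rho\int_\Om Y_kb_lQ_{kl}\dd x .
\]
By Step 1 and \eqref{e:avg}, the left-hand side of \eqref{e:force} converges to $-I(w_*,Y)-4\pi\sum_jY(a_j)\cdot b$, where for a vector field $z$ we put
\[
I(z,Y):=\int_\Om\Big(\partial_iz\cdot\partial_kz\,\partial_iY_k-\tfrac12\big(|\nabla z|^2+\mu^2|z|^2+2b\cdot z\big)\divv Y\Big)\dd x .
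\]

\textsc{Step 3. Evaluation of $I$.} If $z$ is smooth on $\supp Y$, then
\[
I(z,Y)=\int_\Om(-\Delta z+\mu^2z+b)\cdot(Y\cdot\nabla)z\dd x .
\]
So $I(w_*,Y)=0$ whenever $Y$ vanishes near all the points. By linearity we may assume that $Y$ is supported in a small disc about one point $a_j$. In that disc, $w_*=2\nabla K(\cdot-a_j)+z_j$ with $z_j$ smooth and $-\Delta z_j+\mu^2z_j+b=0$.

Let $\eta_\eps$ be a radial mollifier and $s_\eps:=2(\nabla K*\eta_\eps)(\cdot-a_j)$. Then
\[
I(w_*,Y)=\lim_{\eps\to0}I(s_\eps+z_j,Y)=\lim_{\eps\to0}4\pi\int\nabla\eta_\eps(x-a_j)\cdot(Y(a_j)\cdot\nabla)(s_\eps+z_j)\dd x .
\]
The term with $s_\eps$ vanishes because its integrand is odd about $a_j$. Hence $I(w_*,Y)=-4\pi Y(a_j)\cdot\nabla\divv z_j(a_j)$. By \eqref{e:wa} and \eqref{e:wstar},
\[
\divv z_j(x)=2\mu^2\sum_{k\ne j}K(x-a_k)+2\sum_k(\nabla_x\cdot\nabla_yR)(x,a_k)-b\cdot\nabla\psi(x).
\]
As $R$ is symmetric, the gradient of this function at $a_j$ is $\nabla_{a_j}W_b(a)$. This proves \eqref{e:force}.
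\end{proof}

\section{Proof of $\Gamma$-convergence}\label{s:gamma}

\begin{proof}[Proof of Theorem~\ref{t:gamma}]
(i) (Compactness) This is part of Proposition~\ref{p:compact}.

\smallskip
(ii) ($\Gamma$-liminf inequality) We may assume that $\En(\m^\rho)$ converges to a finite limit and that Proposition~\ref{p:compact} applies. In $\Om\setminus\{a_1,\dots,a_N\}$ define
\[
\varphi_a:=\mu^{-2}\,\overline{\partial w_a}=\sum_jK(\cdot-a_j)+\mu^{-2}\,\overline{\partial\hat w_a}.
\]
Then $\mu^2\bar\varphi_a=\partial w_a$ and $4\overline{\partial\varphi_a}=\mu^{-2}\Delta w_a=w_a$. Near $a_j$ we have $\varphi_a=-\ln|x-a_j|+S_j+O(|x-a_j|)$ with $S_j\in\C$. Since $\re\partial\hat w_a=\frac12\divv\hat w_a$,
\begin{equation}\label{e:S}
\mu^2\sum_j\re S_j=W(a)+N\mu^2k_0 .
\end{equation}
We apply Lemma~\ref{l:id} with the Lipschitz function
\[
\varphi^\rho:=\varphi_{a^\rho}-\frac12\sum_j\ln\Big(1+\frac{\rho^2}{|x-a_j^\rho|^2}\Big).
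\]
The functions $g^\rho:=\varphi^\rho-L$ are admissible in \eqref{e:avg}, with $g_j=S_j-\frac12\ln(1+|y|^2)$. By \eqref{e:q},
\begin{equation}\label{e:lin}
\frac1\rho\re\int_\Om q^\rho(\varphi^\rho-L)\dd x\to\sum_j(2\pi\re S_j-\pi).
\end{equation}

To compute $\mathcal C(\varphi^\rho)$, fix a small $r>0$. Outside the discs $B_r(a_j^\rho)$ we have $\varphi^\rho-\varphi_{a^\rho}\to0$ in $C^1$. Moreover, $4|\partial\varphi_a|^2+\mu^2|\varphi_a|^2=\partial(w_a\varphi_a)$, $w_a=0$ on $\partial\Om$, and $w_a=-2(x-a_j)/|x-a_j|^2+O(1)$ near $a_j$. By the divergence theorem, the region outside the discs contributes
\[
2\pi\sum_j(\re S_j-\ln r)+O(r|\ln r|)+o(1).
\]
In $B_r(a_j^\rho)$, the function $\varphi^\rho$ differs from $-\frac12\ln(|x-a_j^\rho|^2+\rho^2)$ by a function that is bounded in $C^1$. So each disc contributes $2\pi(L+\ln r)-\pi+O(r)+o(1)$. Letting $\rho\to0$ and then $r\to0$, we get
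\begin{equation}\label{e:quad}
\mathcal C(\varphi^\rho)=\sum_j(2\pi L+2\pi\re S_j-\pi)+o(1).
\end{equation}
Inserting \eqref{e:S}--\eqref{e:quad} into \eqref{e:id} yields
\begin{equation}\label{e:exp}
\En(\m^\rho)=W(a)+N\mu^2\big(k_0-\tfrac12\big)+\frac{\Rem+\beta\|p^\rho\|^2}{8\pi\rho^2}+o(1).
\end{equation}
Now $\Rem\ge0$, and $\liminf\rho^{-2}\|p^\rho\|^2\ge4\pi N$ by the convergence of the cores. This proves (ii).

\smallskip
(iii) ($\Gamma$-limsup inequality) Let $a^\rho:=a$, and let $\m^\rho$ have stereographic coordinate $u:=\rho w_a/2$, that is, $\m^\rho=(2u,|u|^2-1)/(1+|u|^2)$. Then $\m^\rho=-\e$ on $\partial\Om$. Near $a_j$, the function $\overline{(x-a_j)}\,w_a$ belongs to $W^{2,s}$ for all finite $s$ and equals $-2$ at $a_j$. Hence $\m^\rho\in H^2$. The value $\e$ is taken exactly at the points $a_j$, nondegenerately and with the orientation of $\Phi$. So $\m^\rho\in\A$.

We have $\m^\rho(a_j+\rho\,\cdot)\to\Phi$ in $C^1_{\rm loc}$, and
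\[
p^\rho\le\frac{C\rho^2}{d^2+\rho^2},\qquad|\nabla\m^\rho|\le\frac{C\rho}{d^2+\rho^2}.
\]
By dominated convergence $\m^\rho\to a$, $\rho^{-2}\|p^\rho\|^2\to4\pi N$, and \eqref{e:lin} holds. Thus \eqref{e:exp} is valid, and it remains to show that $\Rem=o(\rho^2)$. By \eqref{e:u},
\[
f^\rho=\frac{\mu^2\rho\,\bar\varphi_a}{(1+|u|^2)^2},\qquad X^\rho=\frac{4\mu^4\rho^2|\varphi_a|^2}{(1+|u|^2)^2}.
\]
Almost everywhere $u\to0$ and $\varphi^\rho\to\varphi_a$, while $|\varphi_a|+|\varphi^\rho|\le C(1+|\ln d|)$. So the first two terms of $\Rem$ are $o(\rho^2)$.

For the third term, put $\Theta(z):=z/(1+\rho^2|z|^2/4)-z$ and $w_j:=-2(x-a_j)/|x-a_j|^2$. A direct computation gives
\[
\rho^{-1}w^\rho-4\overline{\partial\varphi^\rho}=\Theta(w_a)-\sum_j\Theta(w_j).
\]
The map $\Theta$ is $2$-Lipschitz with $\Theta(0)=0$, and $w_a-w_j$ is bounded near $a_j$. Hence the right-hand side is bounded uniformly in $\rho$. It tends to zero almost everywhere, and (iii) follows.

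\smallskip
(iv) (Minimizers) Applying \eqref{e:sep} to the sequence from (iii), we get $\delta(a)\ge\exp(-C(W(a)+Nc_0+C_0))$. This is the stated coercivity of $W$.

Next, given $M$ and $\eps>0$, statement (i) and an argument by contradiction show that, for all small $\rho$, every $\m\in\A$ with $\En(\m)\le M$ satisfies $D_\rho(\m,a)\le\eps$ for some $a$. Since $|\nabla\Phi|$ is bounded, this implies
\begin{equation}\label{e:small}
\sup_{x\in\R^2}\int_{B_{\eps\rho}(x)}|\nabla\m|^2\le C\eps^2 .
\end{equation}
Fix a small $\eps$ and a small $\rho$, and take a minimizing sequence in $\A$. By (iii), it eventually satisfies $\En\le M$ with $M$ independent of $\rho$. A subsequence converges weakly in $H^1$, and $E$ is weakly lower semicontinuous. By \eqref{e:small} and Poincar\'e's inequality, all these maps, and their limit, have uniformly small mean oscillation on discs of radius at most $\eps\rho$. Their mollifications at scale $\eps\rho$ can therefore be projected onto $\mathbb S^2$ without changing the degree \cite{bn}. The projected maps converge uniformly, so the limit belongs to $\A$ and is a minimizer. The convergence of the minimizers follows from (i)--(iii).
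\end{proof}

\section{Proof of the motion law}\label{s:motion}

\begin{proof}[Proof of Theorem~\ref{t:thiele}]
The constants may now also depend on $\sigma,\xi,v,b$ and $T$.

\smallskip
(i) (No collapse) Let $\m$ be the solution from Lemma~\ref{l:cont}, and let $\Lambda:=\En(\m)+C_0$. We work on a time interval in $[0,T/\rho^2]$ on which $\En(\m)\le M'+1$, where $M'$ will be fixed below. For small $\rho$, Proposition~\ref{p:apriori} applies with constants that do not depend on $M'$, and \eqref{e:bounds} gives
\[
\|p\|+\|w\|_{L^1}\le C\sqrt\Lambda\,\rho .
\]
Testing \eqref{e:G} with $\partial_t\m$, we find
\[
\frac{\mathrm d}{\mathrm dt}\Big(E(\m)+2\rho\int_\Om b\cdot\mpe\Big)=-2\sigma\|\partial_t\m\|^2+2\int_\Om(\g_{\rm tr}+\g_{\rm so}+\rho b)\cdot\partial_t\m+2\rho^3\int_\Om\frac{\mathrm db}{\mathrm d\tau}\cdot\mpe .
\]
Here $\|\g_{\rm tr}\|\le C\rho^2$. Since $|\partial_t\mpa|\le|w||\partial_t\m|$ and $|w|^2\le2p$,
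\[
|(\g_{\rm so}+\rho b)\cdot\partial_t\m|=\rho\,\big|p\,b\cdot\partial_t\m-(\m\cdot b)\partial_t\mpa\big|\le C\rho\,p\,|\partial_t\m| .
\]
So the right-hand side of the energy balance is at most $-\sigma\|\partial_t\m\|^2+C\Lambda\rho^4$. For a suitable constant $C_1$, the quantity $\tilde\Lambda:=\Lambda+(4\pi\rho)^{-1}\int b\cdot\mpe+C_1$ satisfies $\frac12\Lambda\le\tilde\Lambda\le C\Lambda$. In the slow time,
\[
\frac{\mathrm d\tilde\Lambda}{\mathrm d\tau}+\frac\sigma{8\pi\rho^4}\|\partial_t\m\|^2\le C\tilde\Lambda .
\]
By Gronwall's lemma, $\En(\m)$ is bounded by a constant that depends on $M$ but not on $M'$ or $\rho$. We take this constant as $M'$. By continuity, the bound holds as long as the solution exists and $\tau\le T$. On the same interval,
\begin{equation}\label{e:diss}
\int\|\partial_t\m\|^2\dd\tau\le C\rho^4 ,
\end{equation}
where from now on $C$ also depends on $M$. For small $\rho$, estimate \eqref{e:small} holds with $C\eps^2\le\eps_0$. Lemma~\ref{l:cont} then shows that $t_*>T/\rho^2$. If $v=0$ and $b=0$, the energy decreases and the same argument gives $t_*=\infty$.

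\smallskip
(ii) (Motion law) We regard all quantities as functions of $\tau$. Solutions of \eqref{e:thiele} are unique, so it is enough to prove the claim along a subsequence of any given sequence $\rho\to0$. We may assume that the values of $\rho$ are summable.

\textsc{Step 1. The limit trajectories.} A smooth map into $\mathbb S^2$ satisfies
\[
\partial_t\omega=\partial_1\big(\m\cdot(\partial_t\m\times\partial_2\m)\big)+\partial_2\big(\m\cdot(\partial_1\m\times\partial_t\m)\big).
\]
Hence, for $\eta\in C_c^\infty(\Om)$,
\begin{equation}\label{e:F}
F^\rho(\tau):=\frac{\mathrm d}{\mathrm d\tau}\int_\Om\eta\,\omega^\rho\dd x=-\frac1{\rho^2}\int_\Om(\m^\rho\times\partial_t\m^\rho)\cdot(J\nabla\eta\cdot\nabla)\m^\rho\dd x .
\end{equation}
By \eqref{e:diss}, $\|F^\rho\|_{L^2(0,T)}\le C\|\nabla\eta\|_{L^\infty}$. By the Arzel\`a--Ascoli theorem, along a subsequence $\int\eta\,\omega^\rho$ converges uniformly on $[0,T]$ for every $\eta$. By Theorem~\ref{t:gamma}(i), \eqref{e:meas} and \eqref{e:sep}, the limit of $\omega^\rho(\tau)$ is $4\pi\sum_j\delta_{a_j(\tau)}$, with $\delta(a(\tau))\ge c>0$. This measure is weakly continuous in $\tau$, so the points can be labeled continuously, with $a(0)=a^0$.

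Theorem~\ref{t:gamma}(i) now shows that $\m^\rho(\tau^\rho)\to a(\tau)$ whenever $\tau^\rho\to\tau$. By contradiction, this gives the uniform convergence claimed in the theorem. It remains to derive the equation for $a$.

\textsc{Step 2. The balance of forces.} For every vector $Y\in\R^2$, the definition of $X$ gives
\begin{equation}\label{e:CR}
|\m\times(Y\cdot\nabla)\m-(JY\cdot\nabla)\m|=|Y|\sqrt X .
\end{equation}
Choose $Y:=(\sigma-J)^{-1}\nabla\eta$, so that $(1+\sigma J)Y=J\nabla\eta$. Since $\m\times$ is an isometry of the tangent plane,
\begin{align*}
(\sigma\partial_t\m+\m\times\partial_t\m)\cdot(Y\cdot\nabla)\m&=(\m\times\partial_t\m)\cdot\big(\sigma\,\m\times(Y\cdot\nabla)\m+(Y\cdot\nabla)\m\big)\\
&=(\m\times\partial_t\m)\cdot(J\nabla\eta\cdot\nabla)\m+O\big(|\partial_t\m|\sqrt X\big).
\end{align*}
Combining this with \eqref{e:G}, \eqref{e:F} and $\int X^\rho\le C\rho^2$, we obtain
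\begin{equation}\label{e:balance}
F^\rho=-\frac1{\rho^2}\int_\Om(\h+\g_{\rm so}+\g_{\rm tr})\cdot(Y\cdot\nabla)\m^\rho\dd x+O\big(\rho^{-1}\|\partial_t\m^\rho\|\big).
\end{equation}

\textsc{Step 3. Passage to the limit.} Fix $\tau_0\in[0,T]$, an index $j$ and a vector $\nu\in\R^2$. Choose $\eta$ with $\eta(x)=\nu\cdot x$ near $a_j(\tau_0)$ and $\eta=0$ near the other points. For $\tau$ in a relative neighborhood $U$ of $\tau_0$ in $[0,T]$, the field $Y$ equals $(\sigma-J)^{-1}\nu$ near $a_j(\tau)$ and vanishes near the other points $a_k(\tau)$.

By \eqref{e:diss}, the set of $\tau$ with $\|\partial_t\m^\rho\|>\rho^{3/2}$ has measure at most $C\rho$. By the Borel--Cantelli lemma, almost every $\tau\in U$ satisfies $\|\partial_t\m^\rho(\tau)\|\le\rho^{3/2}$ for all small $\rho$ in our sequence. At such a time the error in \eqref{e:balance} tends to zero. Also $\|\Pi_{\m^\rho}\h+\g_{\rm so}\|\le C\rho^{3/2}$ by \eqref{e:G}, so Proposition~\ref{p:force} applies. By \eqref{e:meas} and \eqref{e:CR},
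\[
-\frac1{\rho^2}\int_\Om\g_{\rm tr}\cdot(Y\cdot\nabla)\m^\rho\dd x\to4\pi\,Y(a_j)\cdot(\xi+J)v(a_j,\tau).
\]
The transpose of $\sigma-J$ is $\sigma+J$. We conclude that, for almost every $\tau\in U$,
\[
F^\rho(\tau)\to4\pi\,\nu\cdot(\sigma+J)^{-1}\Big(-\nabla_{a_j}W_{b(\tau)}(a(\tau))+(\xi+J)v(a_j(\tau),\tau)+b(\tau)\Big).
\]
Since $F^\rho$ is bounded in $L^2(U)$, this convergence also holds in $L^1(U)$. On the other hand, the integral of $F^\rho$ over $[\tau_1,\tau_2]\subset U$ converges to $4\pi\,\nu\cdot(a_j(\tau_2)-a_j(\tau_1))$. As $\tau_0$, $j$ and $\nu$ are arbitrary, $a$ solves \eqref{e:thiele} on $[0,T]$. This completes the proof.
\end{proof}

\end{document}
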